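\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,citecolor=darkblue,linkcolor=darkblue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\row}{\mathsf{Row}}
\newcommand{\popdown}{\mathsf{Pop}^\downarrow}
\newcommand{\popup}{\mathsf{Pop}^\uparrow}

\title{Pivots in Semidistrim Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

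\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Defant and Williams for semidistrim lattices: the elements of such a lattice are in bijection with the independent sets of its Galois graph, its intervals are again semidistrim, the class is closed under products, and open intervals are contractible or homotopy equivalent to spheres. The proof replaces the recursion in the definition with the requirement that every nontrivial interval have a \emph{pivot}. This yields a nonrecursive characterization of semidistrim lattices.

The same method shows directly that semidistributive lattices and trim lattices are semidistrim, and it gives proofs without induction of the main relations between rowmotion and pop-stack sorting.
\end{abstract}
\maketitle

\section{Introduction}

Every lattice below is finite. Semidistributive lattices and trim lattices both generalize distributive lattices, and their theories run in parallel. In either family, the cover relations carry natural labels, and an element is encoded by the labels of the covers beneath it. This was developed by Barnard \cite{Bar} for semidistributive lattices and by Thomas and Williams \cite{TW} for trim lattices. Defant and Williams \cite{DW} explained the parallel by placing both families inside the class of \emph{semidistrim} lattices, for which they proved the following theorem. The terminology is recalled in Section~\ref{sec:background}.

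\begin{theorem}[{\cite[Theorems 5.6, 6.4, 7.3, 7.8, 8.1 and Corollaries 7.9, 7.10, 8.2]{DW}}]\label{thm:main}
Let $L$ be a semidistrim lattice with pairing $\kappa$ and Galois graph $G_L$.
\begin{enumerate}[\rm(i)]
\item The downward and upward label maps $\D_L$ and $\U_L$ are bijections from $L$ to the collection of independent sets of $G_L$. Their inverses are $I\mapsto\bigvee I$ and $I\mapsto\bigwedge\kappa(I)$, respectively.
\item Every interval $[u,v]$ of $L$ is semidistrim. The map $j\mapsto u\vee j$ is an isomorphism from the subgraph of $G_L$ induced on $\{j: j\le v,\ u\le\kappa(j)\}$ to $G_{[u,v]}$. It respects the labels of cover relations, and the pairing of $[u,v]$ sends $u\vee j$ to $v\wedge\kappa(j)$.
\item The product of $L$ with any semidistrim lattice is semidistrim.
\item $L$ is crosscut simplicial. For $u<v$, the order complex of the open interval $(u,v)$ is contractible or homotopy equivalent to a sphere.
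\end{enumerate}
\end{theorem}

The difficulty lies in (i) and especially (ii). The definition of a semidistrim lattice asks for a recursive splitting into two intervals, and the proof of (i) and (ii) in \cite{DW} runs six separate inductions over this splitting (Proposition~5.3, Theorems~5.6 and~6.4, and Lemmas~5.7, 7.4, and~7.6 there; we use the numbering of the November 2021 arXiv version). Our purpose is to give a simpler proof. We use no result of \cite{DW}. The only outside theorem we need is the crosscut theorem, for the homotopy statement in (iv).

\subsection{Pivots}
Follow an interval $[u,v]$ down the recursive splitting until the first moment it is cut in two. The join-irreducible element that makes the cut has two simple properties, and we call any element with these properties a \emph{pivot} for $[u,v]$. Nothing else about the recursion is needed.

\begin{theorem}\label{thm:char}
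A lattice is semidistrim if and only if it is uniquely paired, every interval with at least two elements has a pivot, and all downward and upward label sets are independent in the Galois graph.
\end{theorem}

Each direction of this equivalence takes one short induction, and there are no other inductions in the paper. In Section~\ref{sec:pivots}, we produce pivots and use them to recognize cover relations by a pair of equations. In Section~\ref{sec:independent}, we deduce a bijection between an \emph{arbitrary} interval $[u,v]$ and the independent sets of an induced subgraph of $G_L$. Taking $[u,v]=L$ gives (i). Restricting the bijection to singletons identifies the irreducible elements of $[u,v]$, which is the key to (ii). This is carried out in Section~\ref{sec:intervals}, and Section~\ref{sec:topology} treats (iv).

Several ingredients have earlier sources. Splittings into two intervals were studied by Markowsky \cite{Mar}. Trading an iterated splitting for the existence of prime elements in all subobjects is an idea from the theory of interval dismantlable lattices \cite{AHLN}. Reading, Speyer, and Thomas described intervals of semidistributive lattices by subsets of the join-irreducibles \cite[Section~4]{RST}. From \cite{DW} we borrow the observation behind the second property of a pivot (Proposition~3.7 there) and the device of proving that a pairing on an interval is unique by extending it to the whole lattice (Lemma~7.5 there). What we add is the notion of a pivot, Theorem~\ref{thm:char}, and the route through Lemma~\ref{lem:cover} and Proposition~\ref{prop:bijection}.

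\subsection{Examples, rowmotion, and pop-stack sorting}
The last sections are not needed for Theorem~\ref{thm:main}; they show that the other principal results of \cite{DW} come just as easily. In Section~\ref{sec:examples}, we exhibit pivots in semidistributive lattices and in trim lattices. In Section~\ref{sec:pop}, we recover the relations among rowmotion, pop-stack sorting, and independent dominating sets. Section~\ref{sec:further} poses a question.

\section{Background}\label{sec:background}

The definitions in this section are those of \cite{DW}, arranged to suit our argument.

\subsection{Pairings and Galois graphs}
Let $L$ be a lattice with least element $\hat0$ and greatest element $\hat1$. We write $\J_L$ for the set of \defn{join-irreducible} elements $j$, which cover a unique element $j_*$, and $\M_L$ for the set of \defn{meet-irreducible} elements $m$, which are covered by a unique element $m^*$. Borrowing the double arrow of formal concept analysis \cite{GW}, we write
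\[j\updownarrow m\qquad\text{if}\qquad j\not\le m,\quad j_*\le m,\quad\text{and}\quad j\le m^*.\]
A \defn{pairing} is a bijection $\kappa\colon\J_L\to\M_L$ with $j\updownarrow\kappa(j)$ for all $j$. This is the same as asking, as in \cite{DW}, that $m=\kappa(j)$ be maximal in $\{z:j\wedge z=j_*\}$ and that $j$ be minimal in $\{z:m\vee z=m^*\}$. Indeed, the first set consists of the elements above $j_*$ but not above $j$, so a meet-irreducible member $m$ is maximal exactly when $j\le m^*$; the second set is dual.

We say $L$ is \defn{uniquely paired} if it has exactly one pairing $\kappa_L$. Assume this from now on, and omit the subscript $L$ when the lattice is clear. The \defn{Galois graph} $G_L$ has vertex set $\J_L$ and an edge $j\to k$ whenever $j\ne k$ and $j\not\le\kappa(k)$. Thus $I\subseteq\J_L$ is \defn{independent} if and only if $j\le\kappa(k)$ for all distinct $j,k\in I$. For $u\le v$, put
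\[S_L(u,v)=\{j\in\J_L: j\le v\text{ and }u\le\kappa(j)\}.\]
A \defn{label} of a cover relation $x\lessdot y$ is an element of $S_L(x,y)$. Let $\D_L(x)$ be the set of all labels of covers $y\lessdot x$, and let $\U_L(x)$ be the set of all labels of covers $x\lessdot y$. We say $L$ has \defn{independent labels} if all of these sets are independent.

The dual lattice has pairing $\kappa^{-1}$. After identifying $j$ with $\kappa(j)$, duality preserves the sets $S_L(u,v)$ and the independent sets, and it exchanges $\D_L$ with $\U_L$.

\subsection{Semidistrim lattices}
A \defn{prime pair} is a pair $(j_0,m_0)$ with $L=[\hat0,m_0]\sqcup[j_0,\hat1]$. Everything strictly below $j_0$ is then below $j_0\wedge m_0<j_0$, so $j_0\in\J_L$. Moreover,
\begin{equation}\label{eq:prime}
\kappa(j_0)=m_0.
\end{equation}
Indeed, $j_0\not\le\kappa(j_0)$ gives $\kappa(j_0)\le m_0$, and strict inequality would give $j_0\le\kappa(j_0)^*\le m_0$.

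\begin{definition}\label{def:semidistrim}
An interval $K=[u,v]$ is \defn{compatible with $L$} if it is uniquely paired, the map $j\mapsto u\vee j$ is a bijection $S_L(u,v)\to\J_K$, and $\kappa_K(u\vee j)=v\wedge\kappa_L(j)$ for all $j\in S_L(u,v)$.

A uniquely paired lattice $L$ is \defn{compatibly dismantlable} if $|L|=1$ or if it has a prime pair $(j_0,m_0)$ such that $[\hat0,m_0]$ and $[j_0,\hat1]$ are compatibly dismantlable and compatible with $L$. It is \defn{semidistrim} if it is compatibly dismantlable and has independent labels.
\end{definition}

For $K=[j_0,\hat1]$, compatibility is the condition on the map $\alpha$ in \cite[Definition~4.1]{DW}. For $K=[\hat0,m_0]$, we have $S_L(\hat0,m_0)=\J_K$, and compatibility says that $\kappa_K(j)=m_0\wedge\kappa_L(j)$; this is the condition on the map $\beta$ there. In \cite{DW}, the sets $\D_L(x)$ and $\U_L(x)$ are introduced only after each cover is shown to have exactly one label. We prove that fact in Lemma~\ref{lem:cover}.

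\section{Pivoted Lattices}\label{sec:pivots}

\subsection{Pivots exist}

\begin{definition}
Let $u<v$ in a uniquely paired lattice $L$. A \defn{pivot} for $[u,v]$ is an element $s\in S_L(u,v)$ such that
\begin{itemize}
\item[(P1)] every $x\in[u,v]$ satisfies $s\le x$ or $x\le\kappa(s)$;
\item[(P2)] every $j\in S_L(u,v)\setminus\{s\}$ satisfies $s\le\kappa(j)$ or $j\le\kappa(s)$.
\end{itemize}
We call $L$ \defn{pivoted} if it is uniquely paired and $[u,v]$ has a pivot whenever $u<v$.
\end{definition}

Condition (P1) says that $s$ cuts the interval in two, and (P2) says that $s$ lies on no $2$-cycle of $G_L$ inside $S_L(u,v)$. Both conditions are self-dual.

\begin{example}
Consider the hexagon with maximal chains $\hat0\lessdot a\lessdot b\lessdot\hat1$ and $\hat0\lessdot c\lessdot d\lessdot\hat1$. Its pairing sends $a,b,c,d$ to $d,a,b,c$, respectively. The pivots for the whole lattice are $a$ and $c$, while $b$ and $d$ form a $2$-cycle. We have $S(a,\hat1)=\{b,c\}$, and the join-irreducible elements of $[a,\hat1]$ are $a\vee b=b$ and $a\vee c=\hat1$.
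\end{example}

Our first lemma says that computations in a compatible interval can be done in the ambient lattice.

\begin{lemma}\label{lem:transfer}
Let $K=[u,v]$ be compatible with $L$, and let $[x,y]\subseteq K$. Write $\bar\jmath=u\vee j$ for $j\in S_L(u,v)$.
\begin{enumerate}[\rm(a)]
\item The map $j\mapsto\bar\jmath$ is an isomorphism from the subgraph of $G_L$ induced on $S_L(u,v)$ to $G_K$. It restricts to a bijection $S_L(x,y)\to S_K(x,y)$, under which pivots for $[x,y]$ in $L$ correspond to pivots for $[x,y]$ in $K$.
\item If $[x,y]$ is compatible with $L$, then it is compatible with $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in K$ and $j,k\in S_L(u,v)$, the formula $\kappa_K(\bar\jmath)=v\wedge\kappa_L(j)$ gives
\[\bar\jmath\le z\iff j\le z,\qquad z\le\kappa_K(\bar\jmath)\iff z\le\kappa_L(j),\qquad\bar\jmath\le\kappa_K(\bar k)\iff j\le\kappa_L(k).\]
Every notion in (a) is defined by inequalities of these three kinds, and $S_L(x,y)\subseteq S_L(u,v)$, so (a) follows. For (b), note also that $x\vee\bar\jmath=x\vee j$ and $y\wedge\kappa_K(\bar\jmath)=y\wedge\kappa_L(j)$.
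\end{proof}

\begin{proposition}\label{prop:pivots}
Compatibly dismantlable lattices are pivoted.
\end{proposition}

\begin{proof}
We induct on $|L|$. Let $u<v$, and let $(j_0,m_0)$ be as in Definition~\ref{def:semidistrim}. If $[u,v]$ lies in $[\hat0,m_0]$ or in $[j_0,\hat1]$, then it has a pivot there by induction, and hence in $L$ by Lemma~\ref{lem:transfer}(a). Otherwise, $u\le m_0$ and $j_0\le v$. By \eqref{eq:prime}, the element $j_0$ belongs to $S_L(u,v)$ and satisfies (P1). If $j\in\J_L\setminus\{j_0\}$ and $j\not\le m_0$, then $j_0<j$, so $j_0\le j_*\le\kappa(j)$. This is (P2).
\end{proof}

\subsection{Cover relations}
Here and below, we often use the fact that $j\le z\le\kappa(j)$ is impossible.

\begin{lemma}\label{lem:cover}
Let $L$ be pivoted, let $x,y\in L$, and let $j\in\J_L$. Then $x\lessdot y$ is a cover relation with label $j$ if and only if
\begin{equation}\label{eq:cover}
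x\vee j=y\qquad\text{and}\qquad y\wedge\kappa(j)=x.
\end{equation}
Moreover, every cover relation has exactly one label.
\end{lemma}

\begin{proof}
If $j$ labels $x\lessdot y$, then $x<x\vee j\le y$ and $x\le y\wedge\kappa(j)<y$, so \eqref{eq:cover} holds.

Conversely, assume \eqref{eq:cover}. Then $j\in S(x,y)$, and so $x<y$. Let $s$ be a pivot for $[x,y]$. If $s\le\kappa(j)$, then $s\le y\wedge\kappa(j)=x\le\kappa(s)$. If $j\le\kappa(s)$, then $s\le y=x\vee j\le\kappa(s)$. Both are impossible, so (P2) forces $j=s$. Now (P1) says that each element of $[x,y]$ is above $x\vee j=y$ or below $y\wedge\kappa(j)=x$. Hence $x\lessdot y$.

Finally, a pivot for a cover relation is a label of it, and we have just seen that every label equals this pivot.
\end{proof}

\begin{corollary}\label{cor:slide}
Let $L$ be pivoted. If $x\le\kappa(j)$, then $j\in\D(x\vee j)$. If $j\le x$, then $j\in\U(x\wedge\kappa(j))$.
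\end{corollary}

\begin{proof}
Suppose $x\le\kappa(j)$, and put $y=x\vee j$ and $x'=y\wedge\kappa(j)$. Then $x\le x'\le y$, so $x'\vee j=y$. By Lemma~\ref{lem:cover}, $j$ labels $x'\lessdot y$. The second statement is dual.
\end{proof}

For compatibly dismantlable lattices, this corollary is \cite[Lemma~5.7]{DW}.

\section{Independent Sets}\label{sec:independent}

\begin{proposition}\label{prop:bijection}
Let $L$ be pivoted with independent labels, let $u\le v$, and put $S=S_L(u,v)$. The maps
\[x\mapsto\D_L(x)\cap S\qquad\text{and}\qquad x\mapsto\U_L(x)\cap S\]
are bijections from $[u,v]$ to the collection of independent subsets of $S$. Their inverses are $I\mapsto u\vee\bigvee I$ and $I\mapsto v\wedge\bigwedge\kappa(I)$, respectively.
\end{proposition}

\begin{proof}
By duality, we need only treat the first map. Let $x\in[u,v]$. The set $\D(x)\cap S$ is independent, and $x'=u\vee\bigvee(\D(x)\cap S)$ is at most $x$. If $x'<x$, choose $y$ with $x'\le y\lessdot x$. The label $j$ of this cover lies in $\D(x)\cap S$, so $j\le x'\le y\le\kappa(j)$, which is impossible. Thus $x'=x$.

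Now let $I\subseteq S$ be independent, and put $x=u\vee\bigvee I\in[u,v]$. For $j\in I$, we have $u\vee\bigvee(I\setminus\{j\})\le\kappa(j)$, so $j\in\D(x)$ by Corollary~\ref{cor:slide}. Hence $I\subseteq\D(x)\cap S$. Suppose some $k\in\D(x)\cap S$ is not in $I$. Then $\kappa(k)$ is above $u$, and it is above every element of $I$ because $\D(x)$ is independent. This gives $k\le x\le\kappa(k)$, which is impossible. Thus $\D(x)\cap S=I$.
\end{proof}

By Proposition~\ref{prop:pivots}, this applies to every semidistrim lattice. The case $[u,v]=L$ is Theorem~\ref{thm:main}(i).

\section{Intervals and Products}\label{sec:intervals}

\subsection{Intervals}

\begin{proposition}\label{prop:compatible}
If $L$ is pivoted with independent labels, then every interval $K=[u,v]$ is compatible with $L$.
\end{proposition}

\begin{proof}
Put $S=S_L(u,v)$. By Lemma~\ref{lem:cover}, the map $j\mapsto x\wedge\kappa(j)$ is a bijection from $\D_L(x)$ to the set of elements covered by $x$. For $x\in K$, the element $x\wedge\kappa(j)$ lies in $K$ exactly when $j\in S$. So $x\in\J_K$ if and only if $\D_L(x)\cap S$ is a singleton. Proposition~\ref{prop:bijection} and duality now give bijections
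\[S\to\J_K,\quad j\mapsto p_j:=u\vee j,\qquad\text{and}\qquad S\to\M_K,\quad k\mapsto q_k:=v\wedge\kappa(k).\]
Within $K$, the element covered by $p_j$ is $p_j\wedge\kappa(j)$, and the element covering $q_k$ is $q_k\vee k$. Also, $p_j\le q_k$ if and only if $j\le\kappa(k)$. Therefore $p_j\updownarrow q_k$ in $K$ if and only if
\begin{equation}\label{eq:arrow}
j\not\le\kappa(k),\qquad p_j\wedge\kappa(j)\le q_k,\qquad\text{and}\qquad p_j\le q_k\vee k.
\end{equation}
These conditions hold when $k=j$, so $p_j\mapsto q_j$ is a pairing on $K$.

To see that it is the only one, observe that \eqref{eq:arrow} implies $j\updownarrow\kappa(k)$ in $L$, because
\[j_*\le p_j\wedge\kappa(j)\le q_k\le\kappa(k)\qquad\text{and}\qquad j\le p_j\le q_k\vee k\le\kappa(k)^*.\]
Any pairing on $K$ has the form $p_j\mapsto q_{\sigma(j)}$ for a permutation $\sigma$ of $S$. Extend $\sigma$ to $\J_L$ by the identity. Then $\kappa\circ\sigma$ is a pairing on $L$, so $\sigma$ is the identity.
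\end{proof}

\begin{theorem}\label{thm:intervals}
If $L$ is pivoted with independent labels, then every interval $K=[u,v]$ of $L$ is semidistrim.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:compatible}, $K$ is uniquely paired and compatible with $L$. Lemma~\ref{lem:transfer}(a) identifies $G_K$ with an induced subgraph of $G_L$, and it identifies $\D_K(x)$ and $\U_K(x)$ with subsets of $\D_L(x)$ and $\U_L(x)$. So $K$ has independent labels.

We show that $K$ is compatibly dismantlable by induction on $|K|$. Suppose $u<v$, and let $s$ be a pivot for $K$. By (P1),
\[K=[u,v\wedge\kappa(s)]\sqcup[u\vee s,v].\]
Both pieces are nonempty, so both are smaller than $K$ and are compatibly dismantlable by induction. They are compatible with $L$ by Proposition~\ref{prop:compatible}, and hence with $K$ by Lemma~\ref{lem:transfer}(b).
\end{proof}

Proposition~\ref{prop:pivots} and the case $K=L$ of Theorem~\ref{thm:intervals} prove Theorem~\ref{thm:char}. In particular, Theorem~\ref{thm:intervals} applies to every semidistrim lattice. Together with Proposition~\ref{prop:compatible} and Lemma~\ref{lem:transfer}(a), it proves Theorem~\ref{thm:main}(ii).

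\subsection{Products}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $L$ and $L'$ be semidistrim. A cover relation in $L\times L'$ changes just one coordinate. So the join-irreducible elements of the product are the pairs $(j,\hat0)$ and $(\hat0,j')$, and the meet-irreducible elements are the pairs $(m,\hat1)$ and $(\hat1,m')$. We always have $(j,\hat0)\le(\hat1,m')$, while $(j,\hat0)\updownarrow(m,\hat1)$ if and only if $j\updownarrow m$; the same holds with the factors exchanged. Thus a pairing on the product amounts to a pairing on each factor, and the product is uniquely paired. Identifying $\J_{L\times L'}$ with $\J_L\sqcup\J_{L'}$, we have
\[G_{L\times L'}=G_L\sqcup G_{L'}\qquad\text{and}\qquad S_{L\times L'}\big((u,u'),(v,v')\big)=S_L(u,v)\sqcup S_{L'}(u',v').\]
Each label set of $(x,x')$ is the union of the corresponding label sets of $x$ and $x'$, so it is independent. If $(u,u')<(v,v')$, say with $u<v$, then a pivot for $[u,v]$ is a pivot for the product interval: (P1) involves only the first coordinate, and there are no edges between $G_L$ and $G_{L'}$. Now apply Theorem~\ref{thm:char}.
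\end{proof}

\section{Poset Topology}\label{sec:topology}

For $u<v$, let $\Gamma(u,v)$ be the simplicial complex of all sets $A$ of atoms of $[u,v]$ with $u\vee\bigvee A\ne v$. The crosscut theorem \cite[Theorem~10.8]{Bjo} states that, in any finite lattice, $\Gamma(u,v)$ is homotopy equivalent to the order complex of the open interval $(u,v)$. Following McConville \cite{McC}, a lattice is \defn{crosscut simplicial} if each $\Gamma(u,v)$ contains all proper subsets of the set of atoms of $[u,v]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $a$ be an atom of $[u,v]$, and let $j$ label $u\lessdot a$. By Lemma~\ref{lem:cover}, every other atom has the form $u\vee k$ with $k\in\U(u)\setminus\{j\}$. Since $\U(u)$ is independent, all these other atoms are below $\kappa(j)$, as is $u$. But $v\not\le\kappa(j)$, so the other atoms form a face of $\Gamma(u,v)$. Hence $\Gamma(u,v)$ is a simplex or the boundary of one (the empty complex counts as the $(-1)$-sphere).
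\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Semidistributive and Trim Lattices}\label{sec:examples}

We now use Theorem~\ref{thm:char} to reprove \cite[Theorem~6.2]{DW}. Both classes are closed under duality, so it is enough to check the independence of downward label sets. The descriptions of the pairings are classical; see \cite[Chapter~II]{FJN} and \cite{Mar}.

\subsection{Semidistributive lattices}
A lattice is \defn{semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, and dually.

\begin{theorem}
Every semidistributive lattice is semidistrim.
\end{theorem}

\begin{proof}
For $j\in\J_L$, the set $\{z:j\wedge z=j_*\}$ is closed under joins, so it has a greatest element $m$. Every $z>m$ lies above $m\vee j>m$, so $m\in\M_L$ and $j\updownarrow m$. Any $m'$ with $j\updownarrow m'$ is maximal in the same set and hence equals $m$. Together with the dual statement, this shows that $L$ has a unique pairing $\kappa$ and that, for all $z\in L$,
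\begin{align}
j_*\le z\quad&\Longrightarrow\quad j\le z\ \text{ or }\ z\le\kappa(j),\label{eq:sd1}\\
z\le\kappa(j)^*\quad&\Longrightarrow\quad j\le z\ \text{ or }\ z\le\kappa(j).\label{eq:sd2}
\end{align}

Given $u<v$, let $s$ be minimal subject to $s\le v$ and $s\not\le u$. Then $s\in\J_L$ and $s_*\le u$, so by \eqref{eq:sd1} every $z\ge u$ satisfies $s\le z$ or $z\le\kappa(s)$. This gives $s\in S(u,v)$ and (P1). For $j\in S(u,v)\setminus\{s\}$, take $z=\kappa(j)$. Either $s\le\kappa(j)$, or else $\kappa(j)<\kappa(s)$ and so $j\le\kappa(j)^*\le\kappa(s)$. Thus $s$ is a pivot.

Finally, let distinct $j,k$ label $y\lessdot x$ and $z\lessdot x$. By Lemma~\ref{lem:cover}, we have $z\ne y$ and $z\le x=y\vee j\le\kappa(j)^*$. Also $z\not\le\kappa(j)$, since $x\wedge\kappa(j)=y$. Now \eqref{eq:sd2} gives $j\le z\le\kappa(k)$.
\end{proof}

\subsection{Trim lattices}
An element $w$ is \defn{left modular} if $(y\vee w)\wedge z=y\vee(w\wedge z)$ whenever $y\le z$. Following Thomas \cite{Tho}, a lattice $L$ is \defn{trim} if it has a maximal chain $\hat0=x_0\lessdot\cdots\lessdot x_n=\hat1$ of left modular elements with $n=|\J_L|=|\M_L|$.\footnote{In \cite{DW}, one asks instead that $|\J_L|$ and $|\M_L|$ equal the length of $L$. This is the same, by the standard fact that a maximal chain $x_0\lessdot\cdots\lessdot x_n$ of left modular elements has maximum length. Indeed, given $a\lessdot b$, take the least $i$ with $x_i\wedge b\not\le a$. Then $x_i\le b\vee x_{i-1}$. On the other hand, $(a\vee x_{i-1})\wedge b=a$ and $b\le a\vee x_i$, so $x_i\not\le a\vee x_{i-1}$. Hence the covers in any chain receive distinct indices $i$.} The choice of a least index in the next proof comes from the usual labeling of a left modular lattice; see \cite{Tho,TW}.

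\begin{theorem}
Every trim lattice is semidistrim.
\end{theorem}

\begin{proof}
For each $i$, some join-irreducible $j_i$ is below $x_i$ but not $x_{i-1}$, and some meet-irreducible $m_i$ is above $x_{i-1}$ but not $x_i$. By counting, these elements are unique and exhaust $\J_L$ and $\M_L$. The join-irreducibles below $(j_i)_*$ are among $j_1,\dots,j_{i-1}$, so $(j_i)_*\le x_{i-1}\le m_i$. Dually, $j_i\le m_i^*$. Since $x_{i-1}\vee j_i=x_i$, we have $j_i\not\le m_i$. So $j_i\mapsto m_i$ is a pairing. Because $j_i\le m_k$ for all $i<k$, it is the only pairing, and (P2) always holds.

Given $u<v$, take the least $i$ with $j_i\le v$ and $j_i\not\le u$, so that $x_{i-1}\wedge v\le u$. Suppose $x\in[u,v]$ and $j_i\not\le x$. Left modularity gives $(x\vee x_{i-1})\wedge v=x$, so $j_i\not\le x\vee x_{i-1}$. Some meet-irreducible element is therefore above $x\vee x_{i-1}$ but not above $x_i$. It must be $m_i$, so $x\le m_i$. Thus $j_i$ is a pivot for $[u,v]$, and it is the member of $S(u,v)$ of least index. Dually, the member of greatest index is also a pivot.

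Let distinct $j,k$ label $y\lessdot x$ and $z\lessdot x$. Both lie in $S(y\wedge z,x)$, so $[y\wedge z,x]$ has at least two pivots. Let $s$ be any of them. If $s\not\le y$, then (P1) shows that $s$ labels $y\lessdot x$, so $s=j$. Likewise, $s\not\le z$ forces $s=k$. As $s\not\le y\wedge z$, one of these cases occurs. Hence the pivots are exactly $j$ and $k$. Taking $s=j\ne k$, we get $j\le z\le\kappa(k)$.
\end{proof}

\section{Pop-Stack Sorting and Rowmotion}\label{sec:pop}

Let $L$ be semidistrim. By Theorem~\ref{thm:main}(i), the rule $\U(\row(x))=\D(x)$ defines a bijection $\row\colon L\to L$, called \defn{rowmotion}, and
\[\row(x)=\bigwedge\kappa(\D(x)),\qquad\row^{-1}(x)=\bigvee\U(x).\]
The \defn{pop-stack sorting operator} $\popdown$ sends $x$ to the meet of $x$ and the elements it covers, and $\popup$ is defined dually. Duality exchanges $\row$ with $\row^{-1}$.

\begin{theorem}[{\cite[Theorems 9.1, 9.3 and Proposition 9.5]{DW}}]\label{thm:pop}
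For $x\in L$, the following statements and their duals hold.
\begin{enumerate}[\rm(a)]
\item $\popdown(x)=x\wedge\row(x)$.
\item $\row(x)$ is a maximal element of $\{z\in L:x\wedge z=\popdown(x)\}$.
\item $\D(x)\subseteq\U(\popdown(x))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements covered by $x$ are the meets $x\wedge\kappa(j)$ with $j\in\D(x)$, which gives (a). If $z>\row(x)$, choose $y$ with $\row(x)\lessdot y\le z$. The label $j$ of this cover lies in $\U(\row(x))=\D(x)$. So $j\le x\wedge z$ while $j\not\le\row(x)$, and (b) follows. For (c), let $j\in\D(x)$ and put $w=x\wedge\bigwedge\kappa(\D(x)\setminus\{j\})$. Then $j\le w$ by independence, and $w\wedge\kappa(j)=\popdown(x)$. Apply Corollary~\ref{cor:slide}.
\end{proof}

An \defn{independent dominating set} of $G_L$ is an independent set that is maximal under inclusion.

\begin{theorem}[{\cite[Theorem 9.13]{DW}}]
We have $\row(x)\le x$ if and only if $\D(x)$ is an independent dominating set. The number of such $x$ equals both $|\popdown(L)|$ and $|\popup(L)|$.
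\end{theorem}

\begin{proof}
Suppose $\row(x)\le x$. If $k\notin\D(x)$ and $\D(x)\cup\{k\}$ is independent, then $k\le\row(x)\le x=\bigvee\D(x)\le\kappa(k)$, which is impossible. Conversely, if $\D(x)$ is maximal, then equality holds in Theorem~\ref{thm:pop}(c), so $\row(x)=\popdown(x)\le x$.

Let $R=\{y\in L:\row(y)\le y\}$. On $R$, the maps $\row$ and $\popdown$ agree, so $\row(R)\subseteq\popdown(L)$. If $z=\popdown(x)$, then Theorem~\ref{thm:pop}(c) gives $\row^{-1}(z)=\bigvee\U(z)\ge\bigvee\D(x)=x\ge z$, so $z\in\row(R)$. Hence $\popdown(L)=\row(R)$. Dually, $\popup(L)=R$.
\end{proof}

\section{Further Directions}\label{sec:further}

Pivots and labels make sense for any chosen pairing. Lemma~\ref{lem:cover} and Proposition~\ref{prop:bijection} never use the uniqueness of $\kappa$, which enters the proof of Proposition~\ref{prop:compatible} only in its last line. We do not know whether this hypothesis can be dropped from Theorem~\ref{thm:char}.

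\begin{question}
Suppose a lattice has a pairing for which every interval with at least two elements has a pivot and all label sets are independent. Must this be its only pairing?
\end{question}

\end{document}
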